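\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\renewcommand{\L}{\mathcal{L}}
\newcommand{\F}{\mathcal{F}}
\renewcommand{\H}{\mathrm{H}}
\newcommand{\ga}{\mathfrak{g}}
\newcommand{\gb}{\overline{\mathfrak{g}}}
\newcommand{\Dg}{\mathcal{D}^1_{\mathfrak{g}}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\g}{\gamma}
\newcommand{\gf}{\gamma^{(f)}}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\ldot}{\,.\,}
\newcommand{\kn}[2]{\langle #1,#2\rangle}
\newcommand{\cins}{\frac{1}{2\pi\mathrm{i}}\int_{C_S}}
\newcommand{\res}{\operatorname{res}}
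\newcommand{\tr}{\operatorname{tr}}
\newcommand{\sln}{\mathfrak{sl}}
\newcommand{\gl}{\mathfrak{gl}}

\begin{document}

\title[Local cocycles via duality]
{Local cocycles of higher genus current algebras
via Krichever--Novikov duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short proof is given of Schlichenmaier's classification of the
almost-graded central extensions of the higher genus multi-point current
algebra of a reductive Lie algebra. Krichever--Novikov duality turns a
local cocycle into operators from functions to differentials, and a few
lines identify these with multiples of the exterior derivative. Universal
central extensions, root systems and recursions over the degree are not
needed. The same method classifies the local cocycles of the associated
algebra of differential operators of order at most one, and does so for
every finite-dimensional Lie algebra.
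\end{abstract}
\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}\label{S:intro}

Affine Lie algebras arise as central extensions of current algebras. For
a finite-dimensional simple Lie algebra $\ga$, the classical current
algebra $\ga\otimes\C[z,z^{-1}]$ has essentially one non-trivial central
extension \cite{Gar}. Krichever and Novikov \cite{KN} replaced the Laurent
polynomials by the algebra $\A$ of meromorphic functions on a compact
Riemann surface with poles at two given points. Schlichenmaier
\cite{Schlce} allowed any finite set of poles, divided into in-points and
out-points. The current algebra $\gb=\ga\otimes\A$ is then only
almost-graded, and in general it has many central extensions. The
almost-grading passes to an extension when the defining cocycle is
\emph{local}, that is, when it vanishes on homogeneous elements whose
degrees add up to a number outside a fixed finite range.

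The main theorem of \cite{Schlaff} classifies these cocycles. Let $\ga$
be reductive, with centre $\ga_0$ of dimension $n$ and with $M$ simple
summands, and let $\L$ be the Lie algebra of meromorphic vector fields
with poles only at the marked points. If a local cocycle of $\gb$ is
$\L$-invariant on $\ga_0\otimes\A$, then it is cohomologous to
\begin{equation}\label{E:main}
\g_\alpha(x\otimes f,y\otimes g)=\alpha(x,y)\,\cins f\,dg
\end{equation}
for a unique symmetric invariant bilinear form $\alpha$ on $\ga$. Here
the cycle $C_S$ separates the in-points from the out-points. The classes
in question form a space of dimension $n(n+1)/2+M$. In the same article
the result is extended to the differential operator algebra
$\Dg=\gb\rtimes\L$, whose local classes form a space of dimension
$n(n+1)/2+n+M+1$. These are Theorems~3.20 and~4.11 of the arXiv version
of \cite{Schlaff}.

We give a short proof of both statements, for every genus and every
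configuration of marked points (Theorems~\ref{T:red} and~\ref{T:diff}).
The homogeneous bases of the functions and of the differentials are dual
to each other under integration over $C_S$. Hence \emph{every} local
bilinear form on $\A$ can be written as
\[
\psi(f,g)=\cins (Df)\,g ,
\]
where $Df$ is a finite combination of basis elements, and so a genuine
meromorphic differential. The separating cycle is thus present from the
start and never has to be singled out among other cycles. The conditions
on $\psi$ say that $D$ is a derivation, or that it commutes with Lie
derivatives, and one finds at once that $D$ is a constant multiple of
$d$. For $\Dg$ the argument makes no use of the structure of $\ga$. It
therefore also covers the non-reductive case, for which \cite{Schlaff}
has partial results.

The proof in \cite{Schlaff} combines Kassel's description of the
universal central extension \cite{Kas}, the algebraic de~Rham theorem, and
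the classification theorems of \cite{SchlCo} for functions, vector fields
and scalar differential operators. The latter are obtained by recursions
over the degree, and in part from explicit expressions for the basis
elements by theta functions. A second proof is contained in the work of
Schlichenmaier and Sheinman on Lax operator algebras \cite{SS} and in its
multi-point version \cite{SchlLax}; see also the book \cite{Book}. There
a computation with the root system replaces Kassel's theorem. The
cocycles bounded from above are classified by recursion, and the local
ones are then selected among them. None of these steps occurs below. From
Krichever--Novikov theory we take only the two basic properties of the
almost-grading, (G1) and (G2) in Section~\ref{SS:alm}, which do not
mention cocycles. Apart from these we use Weyl's theorem on complete
reducibility, Schur's lemma and textbook facts on affine curves. We do
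not treat the further results of those papers on bounded cocycles and on
Lax operator algebras.

Several ingredients are known. Reading a two-cocycle as a one-cocycle
with values in the dual module is a standard device; see Farnsteiner
\cite{Far} for graded Lie algebras, and \cite{FHJV} for a recent use with
smooth vector fields. The description of linear forms by the
Krichever--Novikov pairing appears in \cite{SchlCo}, where it serves to
write down coboundaries, and in \cite{Survey}. Lemma~\ref{L:average} is
the algebraic form of the averaging argument of Pressley and Segal
\cite[\S4.2]{PS}. The first cohomology of Lie algebras of derivations
with tensor coefficients was determined in great generality by Skryabin
\cite{Skr}. Lemma~\ref{L:one} belongs to that theory and follows its
strategy of showing first that a cocycle is a differential operator; for
a curve we can give a complete proof in three short steps. Our
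contribution is to apply the duality to the cocycle itself, which reduces
the whole classification to these elementary arguments.

Section~\ref{S:kn} fixes the set-up and treats the function algebra.
Section~\ref{S:affine} completes the proof of the main theorem.
Section~\ref{S:diff} deals with $\Dg$, and Section~\ref{S:ex} with the
examples $\sln(n)$ and $\gl(n)$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The algebras of Krichever--Novikov type}\label{S:kn}

\subsection{Geometric set-up}
Let $\Sigma$ be a compact connected Riemann surface, let $I$ and $O$ be
disjoint non-empty finite subsets, and put $X=\Sigma\setminus(I\cup O)$.
For $\la\in\Z$ let $\F^\la$ be the space of meromorphic forms
$u(z)\,dz^\la$ of weight $\la$ on $\Sigma$ that are holomorphic on $X$.
Thus $\A=\F^0$ and $\L=\F^{-1}$. We use the same letter for a form and
for its local coefficient, and a prime for $d/dz$. Weights add under
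multiplication. The Lie derivative of $u\in\F^\la$ along $e\in\L$ is
$e\ldot u=eu'+\la e'u$, and $[e,f]=e\ldot f$ for $f\in\L$. It obeys the
Leibniz rule, and for $g\in\A$ and $\omega\in\F^1$ we have
\begin{equation}\label{E:lie}
e\ldot g=e\,dg,\qquad e\ldot\omega=d(e\omega),\qquad
(ge)\ldot u=g\,(e\ldot u)+\la\,(e\ldot g)\,u .
\end{equation}

The curve $X$ is smooth, connected and affine, with coordinate ring $\A$.
Each $\F^\la$ is an invertible $\A$-module, $\F^1$ is the module of
K\"ahler differentials, and $\L$ is its dual (see \cite[II.5, II.8]{Har}).
This has the following standard consequences.
\begin{enumerate}
\item[(A1)] Every derivation $\A\to\F^1$ has the form $f\mapsto h\,df$
with $h\in\A$.
\item[(A2)] Every finite jet of a vector field at a point $P\in X$ is the
jet of an element of $\L$. If $\m\subset\A$ is the ideal of $P$, the
elements of $\L$ vanishing to order at least $k$ at $P$ form $\m^k\L$.
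\item[(A3)] There are finitely many $\eps_i\in\L$ and $t_i\in\A$ with
$\sum_i\eps_i\ldot t_i=1$.
\end{enumerate}
For (A3) note that the products of elements of $\L$ and $\F^1$ span $\A$,
and that $d\A$ generates the $\A$-module $\F^1$. The $\eps_i$ and $t_i$
are fixed from now on.

\subsection{Almost-graded structure}\label{SS:alm}
A separating cycle $C_S$ is a cycle in $X$ homologous to the sum of small
positively oriented circles around the points of $I$. The
Krichever--Novikov pairing is
\[
\kn uv=\cins uv=\sum_{P\in I}\res_P(uv),
\qquad u\in\F^\la,\ v\in\F^{1-\la}.
\]
Exact differentials have no residues. Therefore
\begin{equation}\label{E:parts}
\kn f{dg}=-\kn g{df},\qquad \kn{e\ldot u}v=-\kn u{e\ldot v}
\qquad(f,g\in\A,\ e\in\L).
\end{equation}

The almost-grading is defined by a basis $f^\la_{n,p}$ of $\F^\la$, where
$n\in\Z$ and $1\le p\le\#I$. The elements with first index $n$ span the
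homogeneous subspace $\F^\la_n$ of degree $n$. These bases were
constructed in \cite{KN,Schlce}; see also \cite[Section~4]{Survey}. We
need two of their properties.
\begin{enumerate}
\item[(G1)] \emph{Duality.}
$\kn{f^\la_{n,p}}{f^{1-\la}_{-m,r}}=\delta_{nm}\delta_{pr}$. In
particular the pairing is non-degenerate.
\item[(G2)] \emph{Almost-gradedness.} For fixed weights, the product and
the Lie derivative of elements of degrees $n$ and $m$ have components
only in degrees at a bounded distance from $n+m$.
\end{enumerate}
We say that a linear map $\F^\mu\to\F^\la$ has \emph{bounded shift} if
it changes degrees by a bounded amount. By (G2) this holds for
multiplication by a fixed form and for the Lie derivative along a fixed
vector field. It is preserved under sums and compositions.

\subsection{Local cocycles and duality}
A \emph{cocycle} of a Lie algebra $V$ is an antisymmetric bilinear form
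$\g$ on $V$ with
\begin{equation}\label{E:cocycle}
\g([a,b],c)+\g(b,[a,c])=\g(a,[b,c]),\qquad a,b,c\in V.
\end{equation}
Equivalently, the cyclic sum of $\g([a,b],c)$ vanishes. The
\emph{coboundaries} are the cocycles $\delta\chi(a,b)=\chi([a,b])$, where
$\chi$ is an arbitrary linear form on $V$. The quotient $\H^2(V,\C)$
classifies the one-dimensional central extensions of $V$.

\begin{definition}
Let $V=\bigoplus_nV_n$ and $W=\bigoplus_nW_n$. A bilinear form $\psi$ on
$V\times W$ is \emph{local} if there is an $N$ such that
$\psi(V_n,W_m)=0$ whenever $|n+m|>N$. For an almost-graded Lie algebra
$V$, the classes of the local cocycles form the space $\H^2_{loc}(V,\C)$.
\end{definition}

If $D$ has bounded shift, then $\kn{Du}v$ is local by (G1). All that
follows rests on the opposite passage, from forms to operators.

\begin{lemma}\label{L:dual}
For every local bilinear form $\psi$ on $\F^\mu\times\F^{1-\la}$ there is
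a unique linear map $D:\F^\mu\to\F^\la$ with $\psi(u,v)=\kn{Du}v$.
\end{lemma}
\begin{proof}
Put $Du=\sum_{n,p}\psi(u,f^{1-\la}_{-n,p})\,f^\la_{n,p}$. The sum is
finite by locality, and the claim follows from (G1).
\end{proof}

\subsection{Cocycles for the function algebra}
A bilinear form $\psi$ on $\A$ is called \emph{$\L$-invariant} if
\[
\psi(e\ldot f,g)+\psi(f,e\ldot g)=0,\qquad e\in\L,\ f,g\in\A,
\]
and \emph{multiplicative} if
\[
\psi(fg,k)+\psi(gk,f)+\psi(kf,g)=0,\qquad f,g,k\in\A.
\]
The form $\gf(f,g)=\kn f{dg}$ is non-zero by (G1). It is antisymmetric
and $\L$-invariant by \eqref{E:parts}, since $d(e\ldot g)=e\ldot dg$. It
is multiplicative because $d(fgk)$ has no residues. It is local because
the formula $dg=\sum_i(\eps_i\ldot g)\,dt_i$ shows that $d$ has bounded
shift.

\begin{proposition}\label{P:fun}
Let $\psi$ be a local bilinear form on $\A$. Assume that
\begin{enumerate}
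\item[(a)] $\psi$ is antisymmetric and multiplicative, or
\item[(b)] $\psi$ is $\L$-invariant.
\end{enumerate}
Then $\psi$ is a scalar multiple of $\gf$.
\end{proposition}
\begin{proof}
Write $\psi(f,g)=\kn{Df}g$ with $D:\A\to\F^1$. We have to show that $D$
is a constant multiple of $d$.

(a) We have $\psi(fg,k)=\psi(f,gk)+\psi(g,fk)$, that is,
$D(fg)=g\,Df+f\,Dg$. By (A1), $Df=h\,df$ with $h\in\A$. For all $f\in\A$,
\[
0=\psi(1,f)=-\psi(f,1)=-\kn h{df}=\kn f{dh}.
\]
Hence $dh=0$, and $h$ is constant.

(b) By \eqref{E:parts} and \eqref{E:lie}, invariance means that
$D(e\ldot f)=e\ldot Df=d(e\,Df)$. Apply this to
$f=\sum_i(f\eps_i)\ldot t_i$. We obtain
\[
Df=d(fh),\qquad\text{where } h=\sum\nolimits_i\eps_i\,Dt_i\in\A .
\]
Moreover $0=D(e\ldot1)=d(e\,dh)$, so the function $e\,dh$ is constant for
every $e\in\L$. It remains constant when $e$ is multiplied by a
non-constant function, so it is zero. Again $h$ is constant.
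\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Affine algebras}\label{S:affine}

\subsection{Current algebras and $\L$-invariant cocycles}
Let $\ga$ be a finite-dimensional complex Lie algebra. We write $x(f)$
for $x\otimes f\in\gb=\ga\otimes\A$. The bracket is
$[x(f),y(g)]=[x,y](fg)$, and the homogeneous subspaces are
$\ga\otimes\F^0_n$. A cocycle $\g$ of $\gb$ is \emph{$\L$-invariant} if
for all $x,y\in\ga$ the form $(f,g)\mapsto\g(x(f),y(g))$ is
$\L$-invariant. The classes in $\H^2_{loc}(\gb,\C)$ that contain an
$\L$-invariant cocycle form the subspace $\H^2_{loc,\L}(\gb,\C)$.

A bilinear form $\alpha$ on $\ga$ is \emph{invariant} if
$\alpha([x,y],z)=\alpha(x,[y,z])$. Let $B(\ga)$ be the space of symmetric
invariant forms. As in \eqref{E:main} we put
$\g_\alpha(x(f),y(g))=\alpha(x,y)\gf(f,g)$.

\begin{proposition}\label{P:linv}
(a) The local $\L$-invariant cocycles of $\gb$ are exactly the
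$\g_\alpha$ with $\alpha\in B(\ga)$.
\newline
(b) If $\g_\alpha$ is a coboundary, then $\alpha=0$.
\end{proposition}
\begin{proof}
(a) For $\alpha\in B(\ga)$ the form $\g_\alpha$ is antisymmetric, local
and $\L$-invariant. It is a cocycle because $\alpha([x,y],z)$ is
cyclically symmetric and $\gf$ is multiplicative.

Conversely, let $\g$ be a local $\L$-invariant cocycle.
Proposition~\ref{P:fun}(b), applied for each pair $x,y$, gives
$\g=\g_\alpha$ with a bilinear form $\alpha$. This form is symmetric,
since $\g$ and $\gf\ne0$ are antisymmetric. The cocycle condition for
$x(f),y(1),z(g)$ reads
\[
\big(\alpha([x,y],z)-\alpha(x,[y,z])\big)\,\gf(f,g)=0 ,
\]
so $\alpha$ is invariant.

(b) A coboundary $\chi([x,y](fg))$ is symmetric in $f$ and $g$, whereas
$\g_\alpha(x(f),y(g))$ is antisymmetric in $f$ and $g$.
\end{proof}

\subsection{Cocycles for the reductive case}
Let now $\ga=\ga_0\oplus\ga_1\oplus\dots\oplus\ga_M$, where $\ga_0$ is
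abelian of dimension $n$ and $\ga_1,\dots,\ga_M$ are simple, with Killing
forms $\beta_1,\dots,\beta_M$. Put $\gb_i=\ga_i\otimes\A$.

Recall the shape of an invariant bilinear form on $\ga$, symmetric or
not. Different summands are orthogonal, because they commute and one of
them is perfect. On $\ga_i$ with $i\ge1$ the form is a multiple of
$\beta_i$, by Schur's lemma. On $\ga_0$ it is arbitrary. In particular
\begin{equation}\label{E:dimB}
\dim B(\ga)=\frac{n(n+1)}2+M .
\end{equation}

\begin{lemma}\label{L:average}
Every local cocycle of $\gb$ is cohomologous to a local cocycle $\g$ such
that, for all $f,g\in\A$, the form $(x,y)\mapsto\g(x(f),y(g))$ on $\ga$
is invariant.
\end{lemma}
\begin{proof}
Let $\ga$ act on the bilinear forms on $\gb$ by
\[
(x\cdot\g)(b,c)=-\g([x(1),b],c)-\g(b,[x(1),c]).
\]
This module is $\ga^*\otimes\ga^*\otimes(\A\otimes\A)^*$, a direct sum of
copies of $\ga^*\otimes\ga^*$. The centre acts trivially, so the module
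is semisimple by Weyl's theorem. The local cocycles form a submodule $Z$,
since $x(1)$ acts on $\gb$ as a derivation preserving degrees. Hence
$Z=Z^{\ga}\oplus\ga\cdot Z$. The elements of $Z^\ga$ have the required
property. Those of $\ga\cdot Z$ are coboundaries, because
$(x\cdot\g)(b,c)=-\g(x(1),[b,c])$ by \eqref{E:cocycle}.
\end{proof}

\begin{theorem}[Schlichenmaier]\label{T:red}
Let $\ga$ be reductive.
\newline
(a) A local cocycle of $\gb$ whose restriction to $\gb_0$ is
$\L$-invariant is cohomologous to $\g_\alpha$ for a unique
$\alpha\in B(\ga)$. Conversely, every such $\g_\alpha$ is a local
$\L$-invariant cocycle.
\newline
(b) A local cocycle that is $\L$-invariant on all of $\gb$ is equal to
this $\g_\alpha$.
\newline
(c) $\dim\H^2_{loc,\L}(\gb,\C)=n(n+1)/2+M$.
\end{theorem}
\begin{proof}
Let $\g$ be as in (a). Coboundaries vanish on $\gb_0\times\gb_0$, so we
may assume that $\g$ has the property in Lemma~\ref{L:average}. Then
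$\g(\gb_i,\gb_j)=0$ for $i\ne j$, and for $i\ge1$
\[
\g(x(f),y(g))=\beta_i(x,y)\,\psi_i(f,g),\qquad x,y\in\ga_i,
\]
with a local antisymmetric form $\psi_i$ on $\A$. Choose $x,y,z\in\ga_i$
with $\beta_i([x,y],z)\ne0$. The cocycle condition for $x(f),y(g),z(k)$
says that $\psi_i$ is multiplicative. By Proposition~\ref{P:fun}(a),
$\psi_i$ is a multiple of $\gf$. Thus $\g$ is $\L$-invariant on all of
$\gb$, and $\g=\g_\alpha$ by Proposition~\ref{P:linv}. That proposition
also contains the rest of (a), and (b).

If a class contains a local cocycle and an $\L$-invariant one, the two
agree on $\gb_0\times\gb_0$, so (a) applies to the former. Hence
$\alpha\mapsto[\g_\alpha]$ is an isomorphism from $B(\ga)$ onto
$\H^2_{loc,\L}(\gb,\C)$, and (c) follows from \eqref{E:dimB}.
\end{proof}

For $\ga_0=0$ the invariance assumption in (a) is empty, and we obtain:

\begin{corollary}\label{C:ss}
If $\ga$ is semisimple, then $\dim\H^2_{loc}(\gb,\C)=M$, and every local
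class contains exactly one local $\L$-invariant cocycle. If $\ga$ is
simple, then $\gb$ has exactly one non-trivial almost-graded central
extension, up to equivalence and rescaling of the central element.
\end{corollary}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Algebras of differential operators}\label{S:diff}

\subsection{Cocycle conditions}
In this section $\ga$ is an arbitrary finite-dimensional Lie algebra. The
algebra $\Dg=\gb\oplus\L$ is the semi-direct sum with
$[e,x(g)]=e\ldot x(g):=x(e\ldot g)$. It inherits an almost-grading from
its two summands. By \eqref{E:cocycle}, an antisymmetric form $\g$ on
$\Dg$ is a cocycle if and only if its restriction to $\gb$ is one and
\begin{align}
\g([e,f],u)&=\g(e,f\ldot u)-\g(f,e\ldot u),\label{E:eeu}\\
\g(e,[x,y](gh))&=\g(x(e\ldot g),y(h))+\g(x(g),y(e\ldot h))\label{E:exy}
\end{align}
for all $e,f\in\L$, all $u$ in $\L$ or in $\gb$, and all
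$x(g),y(h)\in\gb$.

As $\L$-modules, $\gb$ is a sum of copies of $\F^0$, and $\L=\F^{-1}$. We
treat both together by studying \eqref{E:eeu} on $\L\times\F^{1-\la}$ for
$\la\in\{1,2\}$. By \eqref{E:parts}, a form $\kn{De}u$ with
$D:\L\to\F^\la$ satisfies \eqref{E:eeu} if and only if $D$ is a
\emph{one-cocycle}, that is,
\begin{equation}\label{E:one}
D[e,f]=e\ldot Df-f\ldot De .
\end{equation}
We also note the following consequence of \eqref{E:lie}:
\begin{equation}\label{E:trick}
e\ldot(gu)-(ge)\ldot u=\la\,(e\ldot g)\,u,
\qquad e\in\L,\ g\in\A,\ u\in\F^{1-\la}.
\end{equation}

\subsection{Cocycles of mixing and of vector field type}\label{SS:mix}
Fix a meromorphic affine connection $T$ which is holomorphic on $X$. This
means that $\nabla u=u'+\mu Tu$ defines maps
$\nabla:\F^\mu\to\F^{\mu+1}$. One example is $T=-\sum_i\eps_it_i''$, for
which $\nabla e=\sum_i\eps_i\ldot(e\ldot t_i)$. The operator $\nabla$
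obeys the Leibniz rule and equals $d$ on $\A$, so
$\kn{\nabla u}v=-\kn u{\nabla v}$. From
$e\ldot u=e\nabla u+\mu(\nabla e)u$ and (A3) we get
\[
\nabla u=\sum\nolimits_i
\big(\eps_i\ldot u-\mu\,(\nabla\eps_i)\,u\big)\,dt_i ,
\]
so $\nabla$ has bounded shift. For a vector field $e$ one computes
\begin{equation}\label{E:nabla}
\nabla^2e=e''-Te'-T'e,\qquad \nabla^3e=e'''-2Re'-R'e,
\end{equation}
where $R=T'+\frac12T^2$ is the associated projective connection.

On a coordinate disc, $e\mapsto e\ldot q$ satisfies \eqref{E:one} for
every holomorphic form $q$ of weight $\la$. So does
$e\mapsto e^{(\la+1)}dz^\la$ for $\la=1,2$, as one sees by
differentiating $ef'-fe'$. By \eqref{E:nabla}, $\nabla^{\la+1}$ is
locally the sum of these two maps, with $q=-T\,dz$ or $q=-R\,dz^2$. It is
therefore a one-cocycle, and
\[
\sigma_\la(e,u)=\kn{\nabla^{\la+1}e}u,\qquad
e\in\L,\ u\in\F^{1-\la},\ \la=1,2,
\]
is a local form satisfying \eqref{E:eeu}. Moving $\nabla$ across the
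pairing shows that $\sigma_1(e,g)=\kn e{\nabla^2g}$ and that $\sigma_2$
is antisymmetric. Hence
\begin{align}
\sigma_1(e,g)&=\cins(eg''+Teg')\,dz,\label{E:s1}\\
\sigma_2(e,f)&=\cins\Big(\tfrac12(e'''f-ef''')-R\,(e'f-ef')\Big)dz.
\label{E:s2}
\end{align}
In the notation of \cite{Schlaff}, $\sigma_1$ is the mixing cocycle
$\g^{(m)}_{S,T}$, and $\sigma_2$ is twelve times the vector field cocycle
$\g^{(v)}_{S,R}$. Any other meromorphic projective connection without
poles on $X$ is $R+\Omega$ with $\Omega\in\F^2$. Using it in \eqref{E:s2}
only adds the local coboundary $\kn\Omega{[e,f]}$.

\begin{lemma}\label{L:one}
Let $\la\in\{1,2\}$. Every one-cocycle $D:\L\to\F^\la$ can be written in
exactly one way as
\[
De=c\,\nabla^{\la+1}e+e\ldot q,\qquad c\in\C,\ q\in\F^\la .
\]
\end{lemma}
\begin{proof}
\emph{Step 1: $D$ is a differential operator.}
Let $\m$ be the ideal of a point $P\in X$. If $e,f\in\m^2\L$, then
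$D[e,f]$ vanishes at $P$ by \eqref{E:one}. For $a,b\in\m^2$ and any
$f\in\L$, formula \eqref{E:trick} for vector fields gives
\[
2abf=\sum\nolimits_i\big([a\eps_i,t_ibf]-[t_ia\eps_i,bf]\big).
\]
Thus $De$ vanishes at $P$ for all $e\in\m^4\L$. By (A2), the value of
$De$ at $P$ depends only on the $3$-jet of $e$ at $P$. On a coordinate
disc $U=\{|z|<1\}\subset X$ we therefore have
\[
De=a_0e+a_1e'+a_2e''+a_3e'''
\]
with functions $a_k$ on $U$. They are holomorphic: near a given point,
solve for them by Cramer's rule from four elements of $\L$ whose $3$-jets
at that point are independent. At each point \eqref{E:one} now involves
only finite jets of $e$ and $f$. By (A2) it holds for all holomorphic
vector fields on $U$.

\emph{Step 2: the local form.}
For $e=d/dz$, equation \eqref{E:one} becomes
\[
a_0'f+a_1'f'+a_2'f''+a_3'f'''=a_0'f+\la a_0f' .
\]
So $a_2$ and $a_3$ are constant, and $a_1'=\la a_0$. The last equation
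says that $a_0e+a_1e'$ is the Lie derivative along $e$ of
$\la^{-1}a_1\,dz^\la$. Hence $e\mapsto a_2e''+a_3e'''$ satisfies
\eqref{E:one} as well. Insert $e=z\,d/dz$ and $f=z^k\,d/dz$ for $k=2,3$,
and evaluate at $z=0$. This gives $(k-1)a_k=\la a_k$, so of $a_2$ and
$a_3$ only $a_{\la+1}$ can be non-zero. In view of \eqref{E:nabla},
\[
De=c_U\nabla^{\la+1}e+e\ldot q_U\quad\text{on }U,
\]
with a constant $c_U$ and a holomorphic form $q_U$ of weight $\la$.

\emph{Step 3: uniqueness and gluing.}
Suppose that $c\nabla^{\la+1}e+e\ldot q=0$ on some disc for all $e\in\L$.
By (A2) we may compare coefficients. That of $e^{(\la+1)}$ gives $c=0$,
and then that of $e'$ gives $q=0$. This proves uniqueness. As $X$ is
connected, it also shows that all $c_U$ equal one constant $c$, and that
the $q_U$ glue to a holomorphic form $q$ on $X$. Finally
$e\ldot q=De-c\nabla^{\la+1}e$ lies in $\F^\la$ for all $e\in\L$, so by
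\eqref{E:lie}
\[
\la q=\sum\nolimits_i\big((t_i\eps_i)\ldot q-t_i\,(\eps_i\ldot q)\big)
\in\F^\la .\qedhere
\]
\end{proof}

\begin{proposition}\label{P:mix}
Let $\la\in\{1,2\}$.
\newline
(a) Every local form on $\L\times\F^{1-\la}$ satisfying \eqref{E:eeu}
equals $c\,\sigma_\la(e,u)+\kn q{e\ldot u}$ for some $c\in\C$ and
$q\in\F^\la$.
\newline
(b) Let $c\in\C$ and let $\chi$ be any linear form on $\F^{1-\la}$. If
$c\,\sigma_\la(e,u)=\chi(e\ldot u)$ for all $e$ and $u$, then $c=0$.
\end{proposition}
\begin{proof}
(a) Combine Lemma~\ref{L:dual}, Lemma~\ref{L:one} and \eqref{E:parts},
and change the sign of $q$.

(b) By \eqref{E:trick} and (A3),
\[
\la\chi(u)=c\sum\nolimits_i
\big(\sigma_\la(\eps_i,t_iu)-\sigma_\la(t_i\eps_i,u)\big).
\]
By the definition of $\sigma_\la$, this shows that $\chi(u)=\kn qu$ for
some $q\in\F^\la$. The assumption becomes
$c\nabla^{\la+1}e+e\ldot q=0$, and $c=0$ by the uniqueness in
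Lemma~\ref{L:one}.
\end{proof}

\subsection{The general case}
Extend $\g_\alpha$ and $\sigma_2$ to $\Dg$ by letting them vanish as soon
as one argument lies in the other summand. For $\phi\in\ga^*$ let
$\g_\phi$ be the antisymmetric form that vanishes on $\gb\times\gb$ and
on $\L\times\L$ and satisfies
\[
\g_\phi(e,x(g))=\phi(x)\,\sigma_1(e,g).
\]
If $\alpha\in B(\ga)$ and $\phi([\ga,\ga])=0$, all three forms are local
cocycles of $\Dg$. Indeed, \eqref{E:eeu} holds by Section~\ref{SS:mix},
and both sides of \eqref{E:exy} vanish.

\begin{theorem}\label{T:diff}
Let $\ga$ be a finite-dimensional Lie algebra. Every local cocycle of
$\Dg$ is cohomologous to
\begin{equation}\label{E:normal}
\g_\alpha+\g_\phi+c\,\sigma_2
\end{equation}
for a unique triple of a form $\alpha\in B(\ga)$, a linear form $\phi$
vanishing on $[\ga,\ga]$, and a number $c\in\C$. Thus
\[
\H^2_{loc}(\Dg,\C)\cong B(\ga)\oplus(\ga/[\ga,\ga])^*\oplus\C .
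\]
For reductive $\ga$ this space has dimension $n(n+1)/2+n+M+1$.
\end{theorem}
\begin{proof}
Let $\g$ be a local cocycle. Apply Proposition~\ref{P:mix}(a) to its
restriction to $\L$, and to the forms $\g(e,x(g))$ with $x$ in a basis of
$\ga$. Extending linearly in $x$, we obtain
\begin{align*}
\g(e,f)&=c\,\sigma_2(e,f)+\kn\Omega{[e,f]},\\
\g(e,x(g))&=\phi(x)\,\sigma_1(e,g)+\kn{\omega_x}{e\ldot g},
\end{align*}
with $c\in\C$, $\Omega\in\F^2$, $\phi\in\ga^*$ and a linear map
$x\mapsto\omega_x\in\F^1$. Define a linear form $\chi$ on $\Dg$ by
$\chi(f)=\kn\Omega f$ on $\L$ and $\chi(x(g))=\kn{\omega_x}g$ on $\gb$.
By (G1) it vanishes in all but finitely many degrees, so $\delta\chi$ is
local by (G2). Replacing $\g$ by $\g-\delta\chi$, we may assume that
$\Omega$ and all $\omega_x$ are zero.

Now \eqref{E:exy} with $h=1$ reads
\[
\phi([x,y])\,\sigma_1(e,g)=\g(x(e\ldot g),y(1)).
\]
For fixed $x,y$ the right-hand side is a linear form evaluated at
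$e\ldot g$. By Proposition~\ref{P:mix}(b), $\phi([x,y])=0$. Hence the
left-hand side of \eqref{E:exy} always vanishes, and the restriction of
$\g$ to $\gb$ is $\L$-invariant. By Proposition~\ref{P:linv}(a) it equals
some $\g_\alpha$. So $\g$ has the form \eqref{E:normal}.

If \eqref{E:normal} is a coboundary, restrict it to $\gb\times\gb$, to
$\L\times(x\otimes\A)$ and to $\L\times\L$.
Propositions~\ref{P:linv}(b) and~\ref{P:mix}(b) give $\alpha=0$,
$\phi(x)=0$ and $c=0$. The dimension in the reductive case follows from
\eqref{E:dimB}.
\end{proof}

The cases $\ga=0$ and $\ga=\C$ recover the results of \cite{SchlCo} that
the spaces of local classes of $\L$ and of $\A\rtimes\L$ have dimensions
one and three.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Examples: $\sln(n)$ and $\gl(n)$}\label{S:ex}

In this section $n\ge2$ denotes the size of the matrices.

\subsection{$\sln(n)$}
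The space $B(\ga)$ is spanned by $\tr(xy)$. By Corollary~\ref{C:ss},
every local cocycle of the current algebra is cohomologous to a multiple
of
\[
\g_1(x(f),y(g))=\tr(xy)\,\cins f\,dg .
\]
Since $\sln(n)$ is perfect, the classes of $\g_1$ and $\sigma_2$ form a
basis of $\H^2_{loc}(\Dg,\C)$.

\subsection{$\gl(n)$}
Here $B(\ga)$ has the second basis element $\tr(x)\tr(y)$, which gives
\[
\g_2(x(f),y(g))=\tr(x)\tr(y)\,\cins f\,dg .
\]
By Theorem~\ref{T:red}, the local $\L$-invariant cocycles of the current
algebra are the linear combinations of $\g_1$ and $\g_2$. The linear
forms vanishing on commutators are the multiples of the trace. By
Theorem~\ref{T:diff}, the classes of $\g_1$, $\g_2$, $\g_{\tr}$ and
$\sigma_2$ form a basis of $\H^2_{loc}(\Dg,\C)$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\begin{thebibliography}{99}

\bibitem{Far}
R.~Farnsteiner, \emph{Derivations and central extensions of finitely
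generated graded Lie algebras}, J. Algebra \textbf{118} (1988), 33--45.

\bibitem{FHJV}
A.~Fotiadis, S.~Haller, B.~Janssens and C.~Vizman, \emph{The Lie algebra
of contact vector fields is centrally closed}, arXiv:2612.34590.

\bibitem{Gar}
H.~Garland, \emph{The arithmetic theory of loop groups}, Publ. Math.
IH\'ES \textbf{52} (1980), 5--136.

\bibitem{Har}
R.~Hartshorne, \emph{Algebraic geometry}, Springer, 1977.

\bibitem{Kas}
C.~Kassel, \emph{K\"ahler differentials and coverings of complex simple
Lie algebras extended over a commutative algebra}, J. Pure Appl. Algebra
\textbf{34} (1984), 265--275.

\bibitem{KN}
I.~M. Krichever and S.~P. Novikov, \emph{Algebras of Virasoro type,
Riemann surfaces and structures of the theory of solitons}, Funct. Anal.
Appl. \textbf{21} (1987), 126--142.

\bibitem{PS}
A.~Pressley and G.~Segal, \emph{Loop groups}, Oxford University Press,
1986.

\bibitem{Schlce}
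M.~Schlichenmaier, \emph{Central extensions and semi-infinite wedge
representations of Krichever--Novikov algebras for more than two points},
Lett. Math. Phys. \textbf{20} (1990), 33--46.

\bibitem{SchlCo}
M.~Schlichenmaier, \emph{Local cocycles and central extensions for
multi-point algebras of Krichever--Novikov type}, J. Reine Angew. Math.
\textbf{559} (2003), 53--94; arXiv:math/0112116.

\bibitem{Schlaff}
M.~Schlichenmaier, \emph{Higher genus affine algebras of
Krichever--Novikov type}, Moscow Math. J. \textbf{3} (2003), 1395--1427;
arXiv:math/0210360.

\bibitem{Survey}
M.~Schlichenmaier, \emph{From the Virasoro algebra to Krichever--Novikov
type algebras and beyond}, arXiv:1301.7725.

\bibitem{SchlLax}
M.~Schlichenmaier, \emph{Multipoint Lax operator algebras. Almost-graded
structure and central extensions}, Sb. Math. \textbf{205} (2014),
722--762; arXiv:1304.3902.

\bibitem{Book}
M.~Schlichenmaier, \emph{Krichever--Novikov type algebras. Theory and
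applications}, De Gruyter Studies in Mathematics 53, De Gruyter, 2014.

\bibitem{SS}
M.~Schlichenmaier and O.~K. Sheinman, \emph{Central extensions of Lax
operator algebras}, Russian Math. Surveys \textbf{63} (2008), 727--766;
arXiv:0711.4688.

\bibitem{Skr}
S.~Skryabin, \emph{Degree one cohomology for the Lie algebras of
derivations}, Lobachevskii J. Math. \textbf{14} (2004), 85--123.

\end{thebibliography}
\end{document}
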